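\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Coin}{\textsc{Coin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{Is linear time enough to find a good hypothesis?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypothesis selection algorithm has sample and density access to $n$ distributions, receives samples from an unknown distribution $P$, and must return, with probability $1-\delta$, a distribution within total variation distance $C\cdot\OPT+\eps$ of $P$. Here $\OPT$ is the distance from $P$ to the closest of the $n$ distributions. The best possible factor is $C=3$ for proper algorithms and $C=2$ for improper ones. Recent work attains both with the optimal $O(\log(n/\delta)/\eps^2)$ samples in time $O(n\log(n/\delta)/\eps^2)$.

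We determine the time complexity of the proper problem up to a constant factor: it is $\Theta(n\log(1/\delta)/\eps^2)$. Our algorithm has the optimal factor $3$ and the optimal sample complexity, needs no preprocessing or knowledge of $\OPT$, and assumes no relation between $n$, $\eps$ and $\delta$. The matching lower bound holds for every approximation factor, even when $\OPT=0$.

In the improper setting we obtain $C=2$ in the same optimal time whenever $\eps\ge n^{-1/10}$. Together with earlier work, this gives time $O(n\log(1/(\eps\delta))/\eps^2)$ for all parameters, which is linear in $n$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $H_1,\dots,H_n$ be distributions (hypotheses) on a possibly infinite domain $\mathcal X$. We may sample from each of them and evaluate its density. A further distribution $P$ is available only through samples. With $\OPT=\min_i\dtv(P,H_i)$, hypothesis selection asks for a distribution $Q$ such that
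\begin{equation}\label{eq:goal}
\dtv(P,Q)\le C\cdot\OPT+\eps
\end{equation}
with probability at least $1-\delta$. An algorithm is \emph{proper} if $Q$ is always one of the hypotheses, and \emph{improper} otherwise.

The statistical side of the problem is settled. With a number of samples independent of $\mathcal X$, the best factor is $3$ for proper algorithms \cite{Yat85,DL01,BKM19,AACS26} and $2$ for improper ones \cite{CDSS14,BKM19,BBE21}. In both cases $\Theta(\log(n/\delta)/\eps^2)$ samples are necessary and sufficient \cite{Yat85,AACSSZ26,KST26}.

The running time has improved in several steps. For $C=3$, a quadratic algorithm \cite{MS08} was followed by the bound $\tilde O(n/(\delta^3\eps^3))$ \cite{ABS24}, and then by the bound $\tilde O(n/(\delta\eps^2))$ of Aamand, Aliakbarpour, Chen and Silwal \cite{AACS26}. Zou \cite{Zou26} removed the polynomial dependence on $1/\delta$ and reached $O(n\log(n/\delta)/\eps^2)$. Aamand, Aliakbarpour, Chen, Silwal, Stevens and Zou \cite{AACSSZ26}, whose paper subsumes \cite{Zou26}, attain the same time for $C=2$. Kale, Shaeiri and Talwar \cite{KST26} independently gave a near-linear algorithm for $C=2$.

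\paragraph{Proper, Linear Time}
The bound $n\log(n/\delta)/\eps^2$ is the cost of evaluating every hypothesis on every sample. Since the number of samples cannot be reduced, a faster algorithm has to leave most of this table unread. This was known to be possible with the larger factor $C=9$, for $\delta\ge n^{-1/5}$ \cite{AAC23}. In the other direction, we know of no earlier lower bound beyond $\Omega(n)$ and the sample complexity.
\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\begin{question}\label{q:proper}
Up to a constant factor, how much time is needed for proper selection with $C=3$ and $O(\log(n/\delta)/\eps^2)$ samples?
\end{question}\end{minipage}}\end{center}

\paragraph{Improper, Linear Time}
The algorithms with $C=2$ also read the whole table, so the same issue arises for them.
\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\begin{question}\label{q:improper}
Can $C=2$ be achieved with the optimal number of samples in time linear in $n$?
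\end{question}\end{minipage}}\end{center}

\subsection{Our Contributions}

We answer both questions. Table~\ref{tbl} places the results next to earlier work.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\textbf{Result}&\textbf{Approx.}&\textbf{Runtime}&\textbf{Note}\\\hline
\cite{AAC23}&9&$O(n\log(1/\delta)/\eps^2)$&$\delta\ge n^{-1/5}$\\
\cite{ABS24}&3&$\tilde O(n/(\delta^3\eps^3))$&\\
\cite{AACS26}&3&$\tilde O(n/(\delta\eps^2))$&$\delta>1/n$\\
\cite{Zou26,AACSSZ26}&3&$O(n\log(n/\delta)/\eps^2)$&\\
Theorem~\ref{thm:proper} (\textbf{new})&3&$O(n\log(1/\delta)/\eps^2)$&\\
Theorem~\ref{thm:lb} (\textbf{new})&any&$\Omega(n\log(1/\delta)/\eps^2)$&Lower bound\\\hline
\cite{KST26}&2&$O((n/\eps^2+\log(1/\eps)/\eps^4)\log(n/\delta))$&Improper, expected calls\\
\cite{AACSSZ26}&2&$O(n\log(n/\delta)/\eps^2)$&Improper\\
Theorem~\ref{thm:improper} (\textbf{new})&2&$O(n\log(1/\delta)/\eps^2)$&Improper, $\eps\ge n^{-1/10}$
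\end{tabular}
\caption{Time bounds for hypothesis selection. Each algorithm takes $O(\log(n/\delta)/\eps^2)$ samples from $P$.}
\label{tbl}
\end{table}

\subsubsection{(Proper) An Optimal Algorithm for All Parameters}

\begin{theorem}\label{thm:proper}
For all $n\ge1$, $\eps\in(0,1)$ and $\delta\in(0,1/4]$, there is an algorithm that takes $O(\log(n/\delta)/\eps^2)$ samples from $P$, runs in worst-case time $O(n\log(1/\delta)/\eps^2)$, and with probability at least $1-\delta$ returns a hypothesis $H_j$ with $\dtv(P,H_j)\le3\cdot\OPT+\eps$.
\end{theorem}

For constant $\delta$ the algorithm spends $O(1/\eps^2)$ time per hypothesis, the cost of a single comparison between two hypotheses at constant confidence. The hidden constants are large, and we have not optimized them or the exponents in the proofs.

\subsubsection{A Matching Lower Bound}

As in \cite{AACSSZ26,KST26}, an improper algorithm returns a \emph{sampler} for $Q$, which may access the hypotheses but takes no further samples from $P$. A lower bound must account for the cost of the sampler, since otherwise an algorithm could store its samples and postpone all work.

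\begin{theorem}\label{thm:lb}
Let $n\ge2$, $\eps\le1/16$, $\delta\le1/8$, and let $C$ be arbitrary. Suppose an algorithm achieves \eqref{eq:goal} with probability $1-\delta$ on every finite domain and makes at most $T$ oracle calls. Suppose each draw from its sampler makes a bounded number of oracle calls, at most $T'$ of them density queries. If these bounds do not depend on the domain, then
\[
T+T'\cdot\frac{\log(n/\delta)}{\eps^2}=\Omega\Big(\frac{n\log(1/\delta)}{\eps^2}\Big).
\]
This holds even if correctness is required only when $\OPT=0$.
\end{theorem}

An algorithm that returns a hypothesis, or a mixture of hypotheses, has $T'=0$. Hence Theorems~\ref{thm:proper} and~\ref{thm:lb} settle Question~\ref{q:proper}.

\subsubsection{(Improper) Factor 2 in Linear Time}

\begin{theorem}\label{thm:improper}
Let $n^{-1/10}\le\eps<1$ and $1/n\le\delta\le1/4$. There is an algorithm that takes $O(\log(n)/\eps^2)$ samples from $P$, runs in worst-case time $O(n\log(1/\delta)/\eps^2)$, and returns a sampler for a distribution $Q$ with $\dtv(P,Q)\le2\cdot\OPT+\eps$ with probability at least $1-\delta$. Each draw takes time $\polylog(n)/\eps^8$.
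\end{theorem}

A draw costs $o(n/\log n)$, so by Theorem~\ref{thm:lb} the running time is optimal among algorithms with samplers this fast. For $\delta<1/n$, the time in \cite[Theorem~1.2]{AACSSZ26} is already $O(n\log(1/\delta)/\eps^2)$. For $\eps<n^{-1/10}$ it is $O(n\log(1/(\eps\delta))/\eps^2)$. Thus for all parameters $C=2$ is achievable with optimal sample complexity in time
\[
O\Big(\frac n{\eps^2}\log\frac{\min\{n,1/\eps\}}{\delta}\Big),
\]
which answers Question~\ref{q:improper}. We do not know whether the term $\log\min\{n,1/\eps\}$ can be removed for improper selection when $\eps<n^{-1/10}$.

\section{Technical Overview}

\subsection{Preliminaries}

The hypotheses have densities with respect to a common measure, and $H_i$ also denotes the density. An oracle call is a sample from $P$, a sample from some $H_i$, or an evaluation of $H_i(x)$. Oracle calls, real arithmetic (including floors and logarithms) and uniform random draws take unit time. We write
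\[
d_i=\dtv(P,H_i),\qquad d_{ij}=\dtv(H_i,H_j),\qquad L=\ln(1/\delta),
\]
and fix $i^*$ with $d_{i^*}=\OPT$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. In the proofs, $\tilde O$ hides factors $\polylog(n)$.

An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-a}$, where $a$ can be made any constant by enlarging the constants in the sample sizes. An algorithm that exceeds its stated time bound is stopped and counted as failing, so all time bounds hold in the worst case. Besides standard concentration inequalities, we use the following facts.

\begin{fact}[Valid scores \cite{Zou26}, {\cite[Section~4]{AACSSZ26}}]\label{fact:scores}
With $O(\log(n/\delta)/\eps^2)$ samples and in time $O(n\log(n/\delta)/\eps^2)$, one can compute $\sigma_1,\dots,\sigma_n$ such that, with probability $1-\delta$, we have $\sigma_i\le d_i+\eps$ and $d_{ij}\le\sigma_i+\sigma_j+\eps$ for all $i,j$. An index $j$ of minimum score then satisfies $d_j\le3\OPT+3\eps$.
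\end{fact}

\begin{fact}[Median elimination \cite{EMM06}]\label{fact:me}
Given sample access to $n$ distributions on an interval of constant length, one can find in time $O(n\log(1/\delta)/\eps^2)$ an index whose mean is within $\eps$ of the smallest, with probability $1-\delta$.
\end{fact}

\begin{fact}\label{fact:walk}
A counter starts at $\ell>0$ and moves by $+1$ or $-3$. If each move is $+1$ with conditional probability at least $0.99$, then the counter ever becomes nonpositive with probability at most $e^{-\ell}$.
\end{fact}
\begin{proof}
Since $0.99e^{-1}+0.01e^3<1$, the process $e^{-\text{counter}}$ is a nonnegative supermartingale. Apply the maximal inequality.
\end{proof}

For $n$ below any fixed constant, Theorems~\ref{thm:proper} and~\ref{thm:improper} follow from \cite{AACSSZ26}. In the upper bounds we therefore assume that $n$ is sufficiently large.

\subsection{Lazy Multiplicative Weights}

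The algorithms of \cite{Zou26,AACSSZ26,KST26} run multiplicative weights on the hypotheses for $\Theta(\log(n/\delta)/\eps^2)$ rounds. Each round forms a \emph{center}, a pointwise weighted median or quantile of the densities. One sample from $P$ is then used to raise the weights of hypotheses that appear closer to $P$ than to the center. In the end every $H_i$ is, on average, about as close to the centers as to $P$.

This conclusion is needed only for $i=i^*$, and we exploit the difference. A hypothesis of weight $u$ takes part in a round with probability $\min\{1,p(1+u)\}$, where $p=L/\ln n$. The total weight stays $O(n)$, so only $O(pn)$ hypotheses are active in a round. A hypothesis that keeps gaining starts out $1/p$ times slower than usual, but it speeds up geometrically. The resulting delay adds $1/p$ to the usual $\log n$ in the regret bound, where uniform subsampling would multiply the two. This is carried out in Section~\ref{sec:lazy}.

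\subsection{The High Accuracy Regime}

In the lazy algorithm a center depends on only some of the hypotheses, which causes an error of order $n^{-\Omega(1)}$. For smaller $\eps$ we use a different method, based on pairwise comparisons.

We first compute centers of accuracy $\gamma=n^{-1/20}$. If $r_i$ is the average distance from $H_i$ to the centers, then $d_{ij}=r_i+r_j-o_{ij}$ for an \emph{overlap} $o_{ij}\ge0$. The coarse solution already deals with pairs whose overlap is much larger than $\gamma$. For the remaining pairs, the overlap is a small integral of a nonnegative function, so it can be estimated with small variance. Accuracy $\eps$ then costs $\tilde O(\gamma/\eps^2)$ time instead of $1/\eps^2$ (Section~\ref{sec:dist}). Every hypothesis can thus afford to rank polynomially many others by distance, although it can afford only $O(L)$ comparisons that involve $P$.

As in \cite{AACS26}, we guess a threshold $b$ for $\OPT$ and let every hypothesis challenge a set of candidates. A challenger needs to face only its farthest candidates: if $i^*$ cannot show that a candidate is more than $b$ away from $P$, then that candidate and all nearer ones are acceptable outputs. We run the challenges on a small random panel. If enough of the panel survives, we return a random survivor. If not, we have found a short list of challengers that removes most of the panel. Uniform convergence shows that the list also removes all but an $n^{-\Omega(1)}$ fraction of all candidates, with $O(1)$ comparisons per candidate on average. A constant number of such phases suffices (Section~\ref{sec:high}).

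\subsection{Other Related Work}

The median centers and their balanced tests are due to \cite{Zou26,AACSSZ26}. Quantile centers appear in \cite{AACSSZ26,KST26}, and \cite{KST26} also computes them from a sample of indices. Observing few experts per round is the setting of \cite{SBC13}, and removing a $\log n$ factor by changing the potential is familiar from bandit algorithms \cite{AB09}. In Section~\ref{sec:high}, the search over thresholds and the return of a random survivor follow \cite{ABS24,AACS26}, and comparing farthest pairs first is the idea of \cite{MS08}. Our counters resemble the budgets of Assadi and Wang \cite{AW20}. The lower bound uses the change of measure argument for best-arm identification \cite{MT04}.

\section{Running Time Lower Bound}

\paragraph{Hard Instance}
Let $\mathcal X=[M]\times\{-1,1\}$ and $\alpha=8\eps\le1/2$. Draw independent uniform signs $s_i(y)$ for $i\in[n]$ and $y\in[M]$, and put
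\[
H_i(y,z)=\frac{1+\alpha z s_i(y)}{2M}.
\]
In scenario $j\in[n]$ we have $P=H_j$. In scenario $0$, $P$ is uniform. All $o(1)$ terms refer to $M\to\infty$. A density query is \emph{charged} if its point has the same first coordinate as an earlier sample from $P$.

\begin{lemma}\label{lem:lb}
Suppose a procedure makes a number of oracle calls bounded independently of $M$, at most $T_c$ of which are charged queries. If in each scenario $j\in[n]$ it outputs $j$ with probability at least $1-2\delta-o(1)$, then
\[
T_c\ge\frac{n-1}{2\alpha^2}\ln\frac1{8\delta(1-2\delta)}=\Omega\Big(\frac{nL}{\eps^2}\Big).
\]
\end{lemma}
\begin{proof}
Modify the oracles so that the first coordinate of each sample is uniform among the values that have appeared in no earlier sample or query. This changes every probability by $o(1)$. Reveal each sign only when it is queried. A sample $(y,z)$ from $H_i$ now has uniform $z$, and its only effect on the signs is that $s_i(y)=z$ with probability $(1+\alpha)/2$.

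Given the past, every oracle answer therefore has the same law in scenarios $0$ and $j$, with one exception. The first charged query to $H_j$ at a given first coordinate reveals a fair sign in scenario $0$ and a sign of bias $\alpha$ in scenario $j$. The divergence between these two laws is $-\frac12\ln(1-\alpha^2)\le\alpha^2$. Let $N_j$ be the expected number of charged queries to $H_j$ in scenario $0$. By the chain rule, the KL divergence of the transcript in scenario $0$ from that in scenario $j$ is at most $\alpha^2N_j$.

In scenario $0$, at least $n-1$ indices are output with probability at most $1/2$, and one such index $j$ has $N_j\le T_c/(n-1)$. Apply the data processing inequality to the event that $j$ is output:
\[
\frac{\alpha^2T_c}{n-1}\ge\mathrm{KL}\big(\mathrm{Ber}(\tfrac12)\,\|\,\mathrm{Ber}(1-2\delta-o(1))\big)=\frac12\ln\frac1{8\delta(1-2\delta)}-o(1).\qedhere
\]
\end{proof}

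\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run the algorithm, and let $U$ be the set of first coordinates of its samples from $P$. Draw $N=O(\log(n/\delta)/\eps^2)$ points from $Q$. Output the index $i$ that maximizes the average of $\varphi_i(y,z)=zs_i(y)\one[y\notin U]$ over these points. Evaluating $\varphi_i$ needs no charged query, so $T_c\le T+NT'$.

Consider scenario $j\in[n]$. The mean of $\varphi_i$ under $H_j$ is $\frac\alpha M\sum_{y\notin U}s_i(y)s_j(y)$. With probability $1-o(1)$, this is $8\eps-o(1)$ for $i=j$ and $o(1)$ for all other $i$. With probability $1-\delta$ we have $\dtv(Q,H_j)\le\eps$, so passing to $Q$ moves each mean by at most $2\eps$. With probability $1-\delta$ all empirical averages are within $\eps$ of their means. On these events the output is $j$, and Lemma~\ref{lem:lb} applies.
\end{proof}

\section{Lazy Multiplicative Weights}\label{sec:lazy}

This section proves the following theorem about Algorithm~\ref{alg:lazy}, which can be run in \emph{median mode} or in \emph{normalized mode}.

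\begin{theorem}\label{thm:center}
Let $n^{-1/9}\le\gamma\le1$ and $1/n\le\delta\le1/4$. In either mode, Algorithm~\ref{alg:lazy} takes $O(\log(n)/\gamma^2)$ samples from $P$, runs in time $O(nL/\gamma^2)$, and returns centers $q_1,\dots,q_T$. For each fixed $i$, with probability at least $1-\delta$,
\[
\frac1T\sum_{t=1}^T\frac12\|q_t-H_i\|_1\le d_i+\gamma .
\]
\end{theorem}

Let $\eta=\gamma/C_0$ for a large constant $C_0\ge8$. Let $k=\Theta(\log(n)/\eta^2)$ be even and let $N=\Theta(k^2\log(n)/\eta^2)$, both with sufficiently large constants.

\subsection{Centers and probes}

Fix a list $K=(a_1,\dots,a_k)$ of indices and let $\bar H=\frac1k\sum_lH_{a_l}$. Let $q^{(s)}(x)$ be the $s$-th largest of $H_{a_1}(x),\dots,H_{a_k}(x)$. Then $q^{(s)}\le\frac ks\bar H$ and $\frac1k\sum_sq^{(s)}=\bar H$. A \emph{center} is a function
\[
q=\beta q^{(s)}+(1-\beta)q^{(s+1)},\qquad 1\le s<k,\quad\beta\in[0,1].
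\]
It is stored as $(K,s,\beta)$ and evaluated in time $O(k)$. The two modes differ only in the choice of $s$ and $\beta$.
\begin{itemize}
\item In median mode, $s=k/2$ and $\beta=1$. Thus $q\le2\bar H$.
\item In normalized mode, draw $N$ points from $\bar H$, and let $m_s$ be the average of $q^{(s)}/\bar H$ over them. The numbers $m_s$ are nonincreasing in $s$ and have average $1$. Choose $s$ and $\beta$ with $\beta m_s+(1-\beta)m_{s+1}=1$.
\end{itemize}
At any $x$, at most $s$ of the values $H_{a_l}(x)$ exceed $q(x)$, and at least $s$ of them are at least $q(x)$. So there is $\phi(x)\in[0,1]$ such that the tests
\[
f_i(x)=\one[H_i(x)>q(x)]+\phi(x)\one[H_i(x)=q(x)]-\frac sk\qquad(i\in[n])
\]
satisfy $\sum_lf_{a_l}(x)=0$.

To \emph{resample} from $q$, draw fresh points $Y_1,\dots,Y_N\sim\bar H$ and give them the weights $q(Y_l)/\bar H(Y_l)\in[0,k]$. Let $\hat m$ be the average weight. Let $Y$ be one of the points, chosen in proportion to its weight (arbitrarily if $\hat m=0$). For every bounded function $\varphi$,
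\begin{equation}\label{eq:sir}
\E[\hat m\,\varphi(Y)]=\int\varphi q .
\end{equation}
A \emph{probe} draws $X\sim P$, resamples $(\hat m,Y)$, and defines the gains
\[
g(i)=f_i(X)-(\hat m\wedge2)f_i(Y)\in[-3,3].
\]
Building a center and a probe takes time $O(Nk\log k)=\tilde O(\eta^{-8})$. After that each $g(i)$ takes time $O(1)$. Finally, put
\[
v(i)=\big(2\wedge\tfrac12\|q-H_i\|_1\big)-d_i\in[-1,2].
\]

\begin{lemma}\label{lem:probe}
The following hold in both modes.
\begin{enumerate}
\item[(a)] For every $K$, w.h.p.\ $\int q\le2$, and in normalized mode $|\int q-1|\le\eta$.
\item[(b)] For every $K$ and $i$, $\E[g(i)\mid K]\ge\E[v(i)\mid K]-\eta$.
\item[(c)] If the entries of $K$ are independent draws from a distribution $\nu$ on $[n]$, then w.h.p.\ $\sum_i\nu(i)g(i)\le3\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In median mode $q\le2\bar H$. In normalized mode, Hoeffding's inequality gives $|m_s-\int q^{(s)}|\le\eta$ for all $s$ w.h.p.

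(b) Fix a center satisfying (a). From the definition of $f_i$,
\[
\int f_i\cdot(H_i-q)=\Big(1-\frac sk\Big)\int(H_i-q)_++\frac sk\int(q-H_i)_+=\frac12\|q-H_i\|_1+\Big(\frac12-\frac sk\Big)\Big(1-\int q\Big).
\]
The last term is zero in median mode and at most $\eta/2$ in absolute value in normalized mode. The values of $f_i$ lie in an interval of length $1$, so $\int f_iH_i\le\E f_i(X)+d_i$. With \eqref{eq:sir} we obtain
\[
\E[f_i(X)-\hat mf_i(Y)]\ge v(i)-\eta/2.
\]
We always have $\hat m\le k$, and $\hat m\le2$ holds surely in median mode and w.h.p.\ in normalized mode. So truncating $\hat m$, and the possible failure of (a), together cost less than $\eta/2$.

(c) Call $x$ \emph{typical} if, for every open or closed half-line $I$, the fraction of entries with $H_{a_l}(x)\in I$ is within $\eta$ of $\nu\{i:H_i(x)\in I\}$. Up to an additive constant, $f_i(x)$ is a convex combination of two indicators $\one[H_i(x)\in I]$. Since $\sum_lf_{a_l}(x)=0$, a typical $x$ has $|\sum_i\nu(i)f_i(x)|\le\eta$, whatever $s$ and $\beta$ are.

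The point $X$ is independent of $K$, so it is typical w.h.p.\ by the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90}. Each $Y_l$ is drawn from the hypothesis at one random position of $K$ and is independent of the other $k-1$ entries. The same inequality bounds its deviation by $\eta/2+1/k\le\eta$ w.h.p. A union bound shows that $Y$ is typical w.h.p., and (c) follows.
\end{proof}

\subsection{The algorithm and its analysis}

\begin{algorithm}[ht]
\caption{Lazy multiplicative weights}\label{alg:lazy}
\begin{algorithmic}[1]
\State $p\gets L/\ln n$, \ $T\gets\lceil\ln(n)/\eta^2\rceil$, \ $u_i\gets1$ for all $i$. Define $\pi(u)=\min\{1,p(1+u)\}$.
\For{$t=1,\dots,T$}
\State Put each $i$ into the active set $A_t$ independently with probability $\pi(u_i)$.
\State Let $\nu_t(i)$ be proportional to $u_i\one[i\in A_t]+\sqrt n\,\one[i=1]$.
\State Draw a list $K_t$ of $k$ independent indices from $\nu_t$. Build its center $q_t$ and a probe $g_t$.
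\State For each $i\in A_t$, set $u_i\gets u_i\big(1+\eta(g_t(i)-3\eta)\big)$.
\EndFor
\State \Return $q_1,\dots,q_T$.
\end{algorithmic}
\end{algorithm}

The extra weight $\sqrt n$ on index $1$ ensures that activating one light hypothesis barely affects the center. Note that $1/\ln n\le p\le1$ and $|\eta(g_t(i)-3\eta)|\le4\eta\le1/2$.

\begin{lemma}\label{lem:weight}
W.h.p., $\sum_iu_i\le2n$ throughout and the algorithm runs in time $O(nL/\gamma^2)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:probe}(c), w.h.p.\ every round has $\sum_i\nu_t(i)(g_t(i)-3\eta)\le0$, and hence
\[
\sum_{i\in A_t}u_i(g_t(i)-3\eta)\le-\sqrt n\,(g_t(1)-3\eta)\le4\sqrt n .
\]
The total weight therefore grows by at most $4\eta T\sqrt n\le n$ over all rounds. While it is at most $2n$ we have $\sum_i\pi(u_i)\le3pn$, so $|A_t|\le6pn$ w.h.p.\ by a Chernoff bound.

The active sets can be generated without looking at inactive indices, because $u_i$ changes only when $i$ is active. At the start, and after each update of $u_i$, draw the geometric waiting time until $i$ is next active and insert $i$ into a list kept for that round. A round then takes time $O(pn)+\tilde O(\eta^{-8})=O(pn)$, since $\eta^{-8}=O(n^{8/9})$. The total is $O(pnT)=O(nL/\gamma^2)$.
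\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Each round takes one sample from $P$, and Lemma~\ref{lem:weight} bounds the time. Fix $i$. Let $\cF_t$ be the history before round $t$, excluding the pending waiting times. Let $\pi_t$ be the activation probability of $i$ in round $t$, and let $v_t$ be the quantity $v(i)$ for the center $q_t$. Define
\[
\xi_t=\frac{\one[i\in A_t]}{\pi_t}\,\big(g_t(i)-35\eta\big).
\]

\emph{Step 1: the sum of the $\xi_t$ is small.}
Let $G(u)=\int_1^u\frac{dx}{x\,\pi(x)}$. Since $\pi(u)$ is nondecreasing and $\pi(u)/u$ is nonincreasing, the ratio $\pi(u(1+x))/\pi(u)$ lies between $1$ and $1+x$. So for $|z|\le1/2$, of either sign,
\[
G(u(1+z))-G(u)=\int_0^z\frac{dx}{(1+x)\,\pi(u(1+x))}\ge\frac1{\pi(u)}\int_0^z\frac{dx}{(1+x)^2}\ge\frac{z-2z^2}{\pi(u)} .
\]
With $z=\eta(g_t(i)-3\eta)$, this shows that $G(u_i)$ increases by at least $\eta\xi_t$ in round $t$. It starts at $0$. By Lemma~\ref{lem:weight}, w.h.p.\ it never exceeds
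\[
G(2n)\le\int_1^{2n}\Big(\frac1x+\frac1{px(1+x)}\Big)dx\le\ln(2n)+\frac1p\le3\ln n .
\]
Hence $\sum_t\xi_t\le3\ln(n)/\eta\le3\eta T$ w.h.p.

\emph{Step 2: $\xi_t$ dominates $v_t$ in expectation.}
We claim that, given $\cF_t$, conditioning on $i\in A_t$ changes the law of $K_t$ by at most $\eta$ in total variation. This is trivial if $\pi_t=1$. Otherwise $u_i<1/p$. For any status of the other indices, activating $i$ moves $\nu_t$ by at most $u_i/\sqrt n$. So it moves the law of $K_t$ by at most $k/(p\sqrt n)=\tilde O(n^{-5/18})\le\eta$, as claimed. By Lemma~\ref{lem:probe}(b) and $v_t\in[-1,2]$,
\[
\E[\xi_t\mid\cF_t]\ge\E[v_t\mid\cF_t,\,i\in A_t]-36\eta\ge\E[v_t\mid\cF_t]-39\eta .
\]

\emph{Step 3: concentration.}
We have $|\xi_t|\le8/p$ and $\E[\xi_t^2\mid\cF_t]\le64/p$. Also $L/p=\ln n\le\eta^2T$. By Freedman's inequality \cite{Fre75}, with probability $1-\delta/2$,
\[
\sum_t\E[\xi_t\mid\cF_t]\le\sum_t\xi_t+O\big(\sqrt{TL/p}+L/p\big)=\sum_t\xi_t+O(\eta T).
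\]
By Azuma's inequality, $\sum_tv_t\le\sum_t\E[v_t\mid\cF_t]+O(\sqrt{T\ln n})$ with probability $1-n^{-2}$. Altogether $\frac1T\sum_tv_t=O(\eta)$, which is at most $\gamma$ for large $C_0$. By Lemma~\ref{lem:probe}(a), w.h.p.\ the truncation at $2$ in the definition of $v_t$ never takes effect. The total failure probability is at most $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:improper}}

Run Algorithm~\ref{alg:lazy} in normalized mode with $\gamma=\eps/2$ and failure probability $\delta$. The sampler picks $t$ uniformly and returns a point $Y$ resampled from $q_t$. This takes time $O(Nk)=\tilde O(\eps^{-8})$.

Let $Q_t$ be the law of $Y$ for a given $t$, so that $Q=\frac1T\sum_tQ_t$. The event used in the proof of Theorem~\ref{thm:center} includes $|\int q_t-1|\le\eta$ for all $t$. On this event, \eqref{eq:sir} gives
\[
\|Q_t-q_t\|_1\le\E|\hat m-1|\le\eta+k/\sqrt N\le2\eta\le\gamma.
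\]
Taking $i=i^*$ in Theorem~\ref{thm:center}, we get $\dtv(Q,H_{i^*})\le\OPT+3\gamma/2$. The triangle inequality yields $\dtv(P,Q)\le2\OPT+\eps$.\qed

\section{Estimating Distances Through the Centers}\label{sec:dist}

Suppose Algorithm~\ref{alg:lazy} has been run in median mode with accuracy $\gamma$ and has succeeded for $i^*$. Fix a precision $\eps_0\le\gamma$.

\subsection{Radii}

We first place each center under an envelope that is cheap to evaluate. For each $t$, choose $B=\Theta(\log n)$ entries of $K_t$ independently and uniformly. Let $e_t$ be the pointwise maximum of these $B$ hypotheses, and put $c_t=q_t\wedge e_t$. At any point, $e_t<q_t$ with probability at most $2^{-B}$, so $\E\|q_t-c_t\|_1\le2^{1-B}$. By Markov's inequality, w.h.p.\ $\|q_t-c_t\|_1\le\gamma$ for all $t$. Define the \emph{radii} and \emph{overlaps}
\[
r_j=\frac1T\sum_t\frac12\|H_j-c_t\|_1,\qquad
o_{ij}=\frac1T\sum_t\int\Big((c_t-H_i\vee H_j)_++(H_i\wedge H_j-c_t)_+\Big)\ge0 .
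\]
For reals $x,y,c$ we have $|x-y|=|x-c|+|y-c|-2(c-x\vee y)_+-2(x\wedge y-c)_+$. Therefore
\begin{equation}\label{eq:decomp}
d_{ij}=r_i+r_j-o_{ij},\qquad\text{and w.h.p.}\quad r_{i^*}\le\OPT+2\gamma .
\end{equation}

Let $\lambda_t$ be the equal mixture of two distributions: the average of the hypotheses in $K_t$, and the average of the $B$ chosen ones. Then $c_t\le4\lambda_t$ and $e_t\le2B\lambda_t$. A \emph{reference point} is a pair $(t,x)$ with $t$ uniform and $x\sim\lambda_t$, stored together with $c_t(x)$, $e_t(x)$ and $\lambda_t(x)$. It takes time $O(k)=\tilde O(n^{2/9})$ to create.

\begin{lemma}\label{lem:radii}
Preprocessing in time $O(n/\eps_0^2)$ fixes numbers $\hat r_j$ such that w.h.p.\ $|\hat r_j-r_j|\le\eps_0$ for all $j$. Each $\hat r_j$ is an average of $O(\log(n)/\eps_0^2)$ terms in $[-2,3]$, and any one term can be computed in time $O(1)$.
\end{lemma}
\begin{proof}
We have $\frac12\|H_j-c_t\|_1=\frac12+\int((c_t-H_j)_+-c_t/2)$. So $r_j$ is the mean of
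\[
\frac12+\frac{(c_t(x)-H_j(x))_+-c_t(x)/2}{\lambda_t(x)}
\]
at a reference point. Store $O(\log(n)/\eps_0^2)$ reference points and apply Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper} when $\eps\ge n^{-1/10}$]
If $\delta<4/n$, use Fact~\ref{fact:scores}. Otherwise take $\gamma=\eps_0=\eps/7$ and run Algorithm~\ref{alg:lazy} with failure probability $\delta/4$. Apply Fact~\ref{fact:me}, where a sample for index $j$ is a random term of $\hat r_j$. With probability $1-\delta/4$ it returns $j$ with $\hat r_j\le\hat r_{i^*}+\gamma$, so that $r_j\le r_{i^*}+3\gamma$. By \eqref{eq:decomp}, $d_{i^*j}\le2r_{i^*}+3\gamma\le2\OPT+\eps$, and hence $d_j\le3\OPT+\eps$.
\end{proof}

\subsection{Overlaps}

\begin{lemma}\label{lem:overlap}
Preprocessing in time $\tilde O((n\gamma+k)/\eps_0^2)$ fixes numbers $\hat o_{ij}$ such that w.h.p.\ $|\hat o_{ij}-(o_{ij}\wedge6\gamma)|\le\eps_0$ for all $i,j$. Any one of them can be computed in time $\tilde O(\gamma/\eps_0^2)$.
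\end{lemma}
\begin{proof}
Since $c_t\le e_t$,
\[
(H_i\wedge H_j-c_t)_+=(H_i\wedge H_j\wedge e_t-c_t)_++(H_i\wedge H_j-e_t)_+ .
\]
Take a reference point $(t,x)$, an independent uniform $t'$, and $y\sim H_j$. Then $o_{ij}$ is the mean of
\[
\frac{(c_t-H_i\vee H_j)_++(H_i\wedge H_j\wedge e_t-c_t)_+}{\lambda_t}(x)+\frac{(H_i\wedge H_j-e_{t'})_+}{H_j}(y)\ \in[0,2B+1].
\]
The point of this split is that the expensive function $c_t$ is evaluated only at reference points, which all pairs share. At the points $y$ we need only $e_{t'}$, which costs $O(B)$.

Store $M=\Theta(\gamma B\log(n)/\eps_0^2)$ reference points, and for each $j$ store $M$ pairs $(t',y)$ with the values $e_{t'}(y)$. Let $o'_{ij}$ be the resulting average, and put $\hat o_{ij}=o'_{ij}\wedge6\gamma$. Each term has variance at most $(2B+1)o_{ij}$. If the constant in $M$ is large enough, Bernstein's inequality gives w.h.p., for all pairs,
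\[
|o'_{ij}-o_{ij}|\le\frac{\eps_0}{10}\sqrt{o_{ij}/\gamma}+\frac{\eps_0^2}{10\gamma}.
\]
If $o_{ij}\le12\gamma$, this is at most $\eps_0$. Otherwise it is at most $o_{ij}/2$, and then $\hat o_{ij}=6\gamma=o_{ij}\wedge6\gamma$.
\end{proof}

\section{Proper Selection at High Accuracy}\label{sec:high}

It remains to prove Theorem~\ref{thm:proper} for $\eps<n^{-1/10}$. If $\delta<n^{-1/300}$, then $\log(n/\delta)=O(L)$ and Fact~\ref{fact:scores} suffices. So assume $\delta\ge n^{-1/300}$, and set
\[
\gamma=n^{-1/20},\qquad\eps_0=\eps/40,\qquad R=\lceil n^{1/120}\rceil .
\]

\subsection{Setup and definitions}

We perform the following steps once.
\begin{enumerate}
\item Run Algorithm~\ref{alg:lazy} in median mode with accuracy $\gamma$ and failure probability $\delta/4$, followed by the preprocessing of Lemmas~\ref{lem:radii} and~\ref{lem:overlap}.
\item For every $j$, average $O(\log(n)/\gamma^2)$ random terms of $\hat r_j$. W.h.p.\ this gives $\tilde r_j$ with $|\tilde r_j-r_j|\le\gamma$.
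\item Store $O(\log(n)/\eps^2)$ samples from $P$, with empirical distribution $\hat P$. W.h.p.\ $|\hat P(S_{ij})-P(S_{ij})|\le\eps_0$ for all the Scheff\'e sets $S_{ij}=\{x:H_j(x)>H_i(x)\}$.
\end{enumerate}
Since $\eps^{-2}>n^{1/5}$, these steps take time $O(n/\eps^2)$. We fix their outcome and assume that all their guarantees hold.

Define the signed semi-distance $w_{i\to j}=H_j(S_{ij})-\hat P(S_{ij})$. Since $H_j(S_{ij})-H_i(S_{ij})=d_{ij}$, for all $i$ and $j$,
\begin{equation}\label{eq:semi}
w_{i\to i^*}\le\OPT+\eps_0,\qquad w_{i^*\to j}\ge d_{i^*j}-\OPT-\eps_0 .
\end{equation}

\begin{definition}[Threshold problem]
The input is a real $b$ and a precision $\Delta\in[\eps_0,1]$. The output $\perp$ is valid if $\OPT>b-\Delta$. An index $j$ is a valid output if $d_{i^*j}\le b+\OPT+10\Delta$, and is called \emph{bad} otherwise.
\end{definition}

\begin{theorem}\label{thm:threshold}
For any integer $1\le\ell\le n$, the threshold problem can be solved with failure probability $O(e^{-\ell}+R^{-1/2})$, using no new samples from $P$, in time
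\begin{equation}\label{eq:time}
O(n\ell/\Delta^2)+\tilde O(n^{1-1/120}/\eps^2).
\end{equation}
\end{theorem}

Fix $b$, $\Delta$ and $\ell$. From $O(1/\Delta^2)$ fresh draws from $H_j$ and from $\hat P$ we obtain a test $\Coin(i,j,\theta)$. It succeeds with probability at least $0.99$ if $w_{i\to j}\ge\theta+\Delta$, and with probability at most $0.01$ if $w_{i\to j}\le\theta$. Different flips are independent. We call $i$ the \emph{challenger} and $j$ the \emph{candidate}. Let
\[
V_0=\{j:\tilde r_j\le b+3\gamma\},\qquad\bar r_j=\Delta\lfloor\hat r_j/\Delta\rfloor,\qquad D_{ij}=\bar r_j-\hat o_{ij}.
\]
The numbers $D_{ij}$ are fixed, although we compute only a few of them. By \eqref{eq:decomp}, $i^*\in V_0$ whenever $\OPT\le b$. The next lemma justifies letting a challenger face only its farthest candidates.

\begin{lemma}\label{lem:order}
If $j$ is bad, $j'\in V_0$ and $D_{i^*j'}\ge D_{i^*j}$, then $w_{i^*\to j'}\ge b+3\Delta$.
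\end{lemma}
\begin{proof}
For any index $h$ let $F(h)=r_{i^*}+r_h-(o_{i^*h}\wedge6\gamma)$. Then $F(h)\ge d_{i^*h}$, with equality if $o_{i^*h}\le6\gamma$. Also $|F(h)-r_{i^*}-D_{i^*h}|\le3\Delta$. Hence
\[
F(j')\ge F(j)-6\Delta>b+\OPT+4\Delta.
\]
If $o_{i^*j'}>6\gamma$, we would have $F(j')\le(\OPT+2\gamma)+(b+4\gamma)-6\gamma=b+\OPT$, a contradiction. So $d_{i^*j'}=F(j')$, and \eqref{eq:semi} completes the proof.
\end{proof}

A \emph{challenge list} $\cL$ is a sequence of at most $2R^2$ entries $(i,\theta)$, where $\theta=D_{ih}$ for some $h\in[n]$. An entry \emph{covers} $j$ if $D_{ij}\ge\theta$, and \emph{beats} $j$ if in addition $w_{i\to j}\ge b+\Delta$. Let $\tau(j)$ be the number of entries covering $j$, up to and including the first that beats it. Put $\tau(j)=\infty$ if no entry beats $j$. We call $\cL$ \emph{efficient} for a set $V$ if
\[
\sum_{j\in V}\big(\tau(j)\wedge R\big)\le4|V|.
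\]

\subsection{Screening the challengers on a panel}

Algorithm~\ref{alg:screen} either finds a valid index or builds an efficient list. Most challengers are dismissed by a counter after $O(\ell)$ coin flips. Rare random audits find the challengers that can remove many candidates.

\begin{algorithm}[ht]
\caption{\textsc{Screen}$(V)$}\label{alg:screen}
\begin{algorithmic}[1]
\State Let the panel $J$ consist of $R^5$ independent uniform draws from $V$, with repeated draws treated as distinct members. Let $\cL$ be empty.
\For{$i=1,\dots,n$}
\State Compute $D_{ij}$ for all $j\in J$, and set $y\gets\ell$.
\While{$y>0$}
\State Let $\theta$ be the $R^3$-th largest $D_{ij}$ over $j\in J$, and let $\Top=\{j\in J:D_{ij}\ge\theta\}$.
\If{an independent event of probability $n^{-1/2}$ occurs}\Comment{audit}
\State $Z\gets\{j\in\Top:\text{most of $\Theta(\log n)$ flips of }\Coin(i,j,b+\Delta)\text{ succeed}\}$.
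\State If $|Z|<|\Top|/2$, move on to the next $i$.
\State Append $(i,\theta)$ to $\cL$ and delete $Z$ from $J$. If $|J|<R^4$, \Return $\cL$.
\Else
\State Flip $\Coin(i,j,b+2\Delta)$ for a uniformly random $j\in\Top$.
\State Set $y\gets y+1$ if it succeeds, and $y\gets y-3$ otherwise.
\EndIf
\EndWhile
\EndFor
\State \Return a uniformly random member of $J$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:screen}
Let $\emptyset\ne V\subseteq V_0$. Except with probability $e^{-\ell}+O(1/R)$, Algorithm~\ref{alg:screen} runs in time \eqref{eq:time} and returns either an index that is not bad or a challenge list that is efficient for $V$.
\end{lemma}
\begin{proof}
W.h.p., every audit in the first $\mathrm{poly}(n)$ iterations is \emph{correct}: $Z$ contains every member of $\Top$ with $w_{i\to j}\ge b+2\Delta$, and none with $w_{i\to j}\le b+\Delta$. Each appended entry deletes at least $R^3/2$ members of the panel, so at most $2R^2$ entries are appended.

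\emph{Running time.}
Call an iteration of the while loop \emph{productive} if, at its start, at least half of $\Top$ has $w_{i\to j}\ge b+2\Delta$. A correct audit in a productive iteration appends an entry. Among $n$ productive iterations there would w.h.p.\ be at least $\sqrt n/2>2R^2$ audits. So w.h.p.\ there are fewer than $n$ productive iterations.

Consider the sum of the $n$ counters $y$, taking the value $\ell$ for challengers not yet reached. It starts at $n\ell$ and never falls below $-2n$. Productive flips add at most $n$ to it. So the total change due to unproductive flips always stays at least $-n(\ell+3)$. An unproductive flip succeeds with probability at most $0.505$, so its expected change is at most $-0.98$. By Azuma's inequality, w.h.p.\ there are fewer than $2n(\ell+3)$ unproductive flips.

Among the first $4n(\ell+3)$ iterations there are w.h.p.\ only $O(\ell\sqrt n)$ audits, so the algorithm ends within these iterations. The flips cost $O(n\ell/\Delta^2)$. The audits cost $O(\ell\sqrt nR^5\log(n)/\Delta^2)$, which is smaller. The values $\bar r_j$ for the panel cost $\tilde O(R^5/\eps^2)$. The overlaps cost $\tilde O(nR^5\gamma/\eps^2)=\tilde O(n^{1-1/120}/\eps^2)$. The set $\Top$ is recomputed only when $i$ or $J$ changes, at a total cost of $\tilde O(nR^5)$. All of this is within \eqref{eq:time}.

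\emph{Returning an index.}
Consider the turn of $i^*$. As long as $J$ has at least $R^3$ bad members, some bad member $j$ has $D_{i^*j}\le\theta$. By Lemma~\ref{lem:order}, every $j'\in\Top$ then has $w_{i^*\to j'}\ge b+3\Delta$. During this period no correct audit dismisses $i^*$, and each flip succeeds with probability at least $0.99$. By Fact~\ref{fact:walk}, except with probability $e^{-\ell}$, the algorithm moves past $i^*$ only when fewer than $R^3$ bad members remain. The panel only shrinks, and it has at least $R^4$ members when an index is returned. That index is then bad with probability at most $1/R$.

\emph{Returning a list.}
If a member $j$ was deleted, the entry that deleted it beats it. So $\tau(j)$ is at most the number of appended entries whose set $\Top$ contained this member. At least half of each such set was deleted, so these sets have total size at most $2R^5$. The fewer than $R^4$ surviving members contribute at most $R$ each to the sum of $\tau\wedge R$. The average of $\tau\wedge R$ over the original panel is therefore at most $3$.

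For a fixed list, Hoeffding's inequality shows that the average of $\tau\wedge R$ over $V$ exceeds its average over the original panel by more than $1$ with probability at most $e^{-2R^3}$. There are at most $(n^2+1)^{2R^2}=e^{o(R^3)}$ challenge lists. By a union bound, w.h.p.\ the returned list is efficient for $V$.
\end{proof}

\subsection{Eliminating candidates with a list}

We cannot afford to compute $\bar r_j$ for all candidates, but we can \emph{guess} it in time $O(1/\Delta^2)$. Averaging random terms of $\hat r_j$ gives $x$ with $|x-\hat r_j|\le\Delta/2$ with probability $0.9$. In that case $\bar r_j$ is one of the two numbers $\Delta\lfloor x/\Delta\pm1/2\rfloor$. A random choice between them equals $\bar r_j$ with probability at least $0.45$.

\begin{algorithm}[ht]
\caption{\textsc{Eliminate}$(V,\cL)$}\label{alg:elim}
\begin{algorithmic}[1]
\For{each $j\in V$}
\State Compute $\hat o_{ij}$ for all entries $(i,\theta)$ of $\cL$, and set $z\gets\ell$.
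\For{$s=0,1,\dots,\lceil\log_{3/2}R\rceil$}\Comment{an attempt of depth $\lceil(3/2)^s\rceil$}
\State Make a fresh guess $\rho$ for $\bar r_j$.
\For{each of the first (at most) $\lceil(3/2)^s\rceil$ entries $(i,\theta)$ with $\rho-\hat o_{ij}\ge\theta$}
\State $y\gets3$.\Comment{a duel}
\While{$y>0$ and $z>0$}
\State Flip $\Coin(i,j,b)$. Add $(1,-3)$ to $(y,z)$ if it succeeds, and $(-3,1)$ otherwise.
\EndWhile
\State If $z\le0$, remove $j$ from $V$ and move on to the next candidate.
\EndFor
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:elim}
If $\OPT\le b-\Delta$, then Algorithm~\ref{alg:elim} removes $i^*$ with probability at most $e^{-\ell}$. If $\cL$ is efficient for $V$, then, except with probability $O(R^{-1/2})$, it runs in time \eqref{eq:time} and leaves at most $|V|/\sqrt R$ candidates.
\end{lemma}
\begin{proof}
If $\OPT\le b-\Delta$, then $w_{i\to i^*}\le b$ for all $i$ by \eqref{eq:semi}. Every flip in a duel of the candidate $i^*$ then raises $z$ with probability at least $0.99$, and Fact~\ref{fact:walk} gives the first claim.

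Let $Z_j$ be the sum of the depths of the attempts made on $j$. These variables are independent, and $Z_j=O(R)$. Each flip lowers $y+z$ by $2$, each duel starts with $y=3$, and neither counter goes below $-2$. So every duel ends, and $j$ takes part in $O(\ell+Z_j)$ flips in total.

Consider an attempt of depth at least $\tau(j)$. If the guess is right, the attempt reaches an entry that beats $j$, unless $j$ is removed earlier. In that duel each flip succeeds with probability at least $0.99$. By Fact~\ref{fact:walk}, $y$ stays positive with probability at least $1-e^{-3}$, and then $j$ is removed. So the attempt removes $j$ with probability at least $0.45(1-e^{-3})>0.4$, whatever happened before.

The attempts of depth less than $\tau(j)$ have total depth $O(\tau(j))$. The $h$-th attempt after them, for $h=0,1,\dots$, has depth $O(1.5^h\tau(j))$ and is made with probability at most $0.6^h$. As $1.5\cdot0.6<1$, we get $\E Z_j=O(\tau(j)\wedge R)$. Efficiency now gives $\E\sum_jZ_j=O(|V|)$.

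By Markov's inequality, $\sum_jZ_j\le\sqrt R\,|V|$ except with probability $O(R^{-1/2})$. Every survivor has $Z_j\ge R$, which bounds the number of survivors. By Hoeffding's inequality, $\sum_jZ_j=O(n)$ w.h.p., so the flips and guesses cost $O(n\ell/\Delta^2)$. Computing the overlaps and scanning the list cost $\tilde O(nR^2\gamma/\eps^2)$, which is within \eqref{eq:time}.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Start with $V=V_0$. While $V$ is nonempty, run \textsc{Screen}$(V)$. If it returns an index, output that index. If it returns a list $\cL$, run \textsc{Eliminate}$(V,\cL)$. When $V$ is empty, output $\perp$.

Unless one of the failure events of Lemmas~\ref{lem:screen} and~\ref{lem:elim} occurs, each phase either stops or divides $|V|$ by at least $\sqrt R$. So there are at most $241$ phases, and these events have total probability $O(e^{-\ell}+R^{-1/2})$. Outside them, the time is \eqref{eq:time} and a returned index is valid. If $\OPT\le b-\Delta$, then $i^*\in V_0$ and $i^*$ is never removed, so $\perp$ is not returned.
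\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper} when $\eps<n^{-1/10}$]
We maintain an index $j$ and numbers $\mathit{lo}<\mathit{hi}$ such that
\begin{equation}\label{eq:inv}
\mathit{lo}\le\OPT\qquad\text{and}\qquad d_{i^*j}\le\mathit{hi}+\OPT .
\end{equation}
To begin, apply Fact~\ref{fact:scores} with accuracy $\eps_1=\eps\sqrt{\ln n}$ and failure probability $1/n$. This takes time $O(n/\eps^2)$ and $O(1/\eps^2)$ samples. Let $j$ have the minimum score. Then $\sigma_j\le\sigma_{i^*}\le\OPT+\eps_1$ and $d_{i^*j}\le\sigma_j+\sigma_{i^*}+\eps_1$. So \eqref{eq:inv} holds with $\mathit{lo}=\sigma_j-\eps_1$ and $\mathit{hi}=\sigma_j+2\eps_1$.

While $W=\mathit{hi}-\mathit{lo}$ exceeds $\eps$, solve the threshold problem with $b=(\mathit{lo}+\mathit{hi})/2$ and $\Delta=W/40$. If the answer is $\perp$, set $\mathit{lo}=b-W/4$. If it is an index, let it replace $j$ and set $\mathit{hi}=b+W/4$. A valid answer preserves \eqref{eq:inv}. In both cases $W$ is multiplied by exactly $3/4$, so the number of calls is known in advance and is $O(\log\log n)$. At the end,
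\[
d_j\le\OPT+d_{i^*j}\le2\OPT+\mathit{lo}+\eps\le3\OPT+\eps .
\]

A call that is followed by $s$ further calls has $\Delta\ge(4/3)^s\eps/40$. For this call we take $\ell=\lceil L\rceil+s+C_1$, where $C_1$ is a large constant. The calls then take total time
\[
\sum_{s\ge0}O\Big(\frac{n(L+s+C_1)}{(4/3)^{2s}\eps^2}\Big)+\tilde O\Big(\frac{n^{1-1/120}}{\eps^2}\Big)=O\Big(\frac{nL}{\eps^2}\Big).
\]
Their total failure probability is $O(e^{-C_1}\delta)+O(n^{-1/240}\log\log n)\le\delta/2$, since $\delta\ge n^{-1/300}$. The setup and the initial scores fail with probability at most $\delta/4+2/n\le\delta/2$. They are the only steps that sample from $P$, and they use $O(\log(n)/\eps^2)$ samples.
\end{proof}

\end{document}
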